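\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Max-Min Greedy Matching via Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G(U,V;E)$ be a bipartite graph with a perfect matching. We announce a permutation $\pi$ of $V$, and an adversary then chooses the order in which the vertices of $U$ arrive. Each arriving vertex takes its first available neighbor under $\pi$, if it has one. Eden, Feige and Feldman proved that one can find in polynomial time a permutation $\pi$ under which at least a fraction $\frac12+\frac1{86}$ of $V$ is always matched.

We give a short proof of this theorem, with the larger fraction $\frac59$. The permutation is produced by one depth-first search and one greedy scan, and the bound follows by adding three counting inequalities.
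\end{abstract}

\section{Introduction}

A seller who posts prices controls which items look most attractive, but not the order in which the buyers show up. Suppose that every buyer wants one item from a known set, and takes the cheapest such item that is still for sale. Then affordable, distinct prices amount to a ranking of the items. Eden, Feige and Feldman~\cite{EFF} studied how many sales a good ranking can guarantee, in the following form.

\vspace{0.1in}
\noindent {\bf Max-min greedy matching.}
The input is a bipartite graph $G(U,V;E)$ with $|U|=|V|=n$ that has a perfect matching. We write $N(v)$ for the neighborhood of $v$. A permutation $\pi$ of $V$ and a permutation $\sigma$ of $U$ determine a matching $M_G[\sigma,\pi]$: go through $U$ in the order $\sigma$, and match each vertex to the earliest of its unmatched neighbors under $\pi$, if there is one. Define
$$\rho(G)=\frac1n\max_\pi\min_\sigma |M_G[\sigma,\pi]|, \qquad \rho=\inf_G\rho(G).$$

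The matching $M_G[\sigma,\pi]$ is maximal, so $\rho\ge\frac12$. The cycle on six vertices shows that $\rho\le\frac23$~\cite{CEFF}. The main theorem of~\cite{EFF} states that $\rho\ge\frac12+\frac1{86}$, and that a permutation with this guarantee can be found in polynomial time.

\subsection{Our Results and Open Problems}

We give a simple proof of the following statement, which contains that theorem.

\vspace{0.1in}
\noindent {\bf Theorem 1 [main theorem]:}
We have $\rho\ge\frac59$. A permutation with this guarantee can be found in polynomial time, and in linear time if a perfect matching is given.
\vspace{0.1in}

The proof in~\cite{EFF} builds a path cover of an auxiliary digraph by a local search with three kinds of moves. It then analyzes four different permutations, two of them through a further maximum matching, and optimizes over three parameters to show that one of the four is good. Our proof uses a single permutation, and needs no local search and no optimization.

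We number the edges of a perfect matching by depth-first search, and pair them up greedily in this order. The permutation starts with the smaller member of every pair and ends with the larger member of every pair. The unpaired vertices go in the middle. The numbering ensures that each vertex of the first two blocks that is left unmatched has two neighbors of its own, and the pairing ensures the same for the last block. All these neighbors must be matched to earlier vertices, so few vertices can be left unmatched.

\vspace{0.1in}
\noindent {\bf Main open problem.}
We do not know where $\rho$ lies between $\frac59$ and $\frac23$. Appendix~\ref{sec:additional} shows that the constant $\frac59$ cannot be improved for our algorithm as stated.

\subsection{Related Work}

Matching greedily according to a fixed ranking goes back to Karp, Vazirani and Vazirani~\cite{KVV}. They obtain the ratio $1-1/e$ with a random ranking that is hidden from the adversary, whereas here the adversary sees the ranking.

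Our proof builds on two ideas from~\cite{EFF}.\footnote{Lemma numbers, and our description of the proof in~\cite{EFF}, refer to the arXiv version of March 2018.} The first, used in Lemma~2.1 there, is that a vertex is always matched if it is the first neighbor of its partner. The second, from Lemma~2.2 there, is to arrange $V$ in consecutive blocks and count two designated neighbors for each unmatched vertex. That lemma gives $\rho(G)\ge\frac59-\frac{p}{9n}$ for a maximal path cover with $p$ paths, and it is the origin of the constant $\frac59$. What we add is a construction of the blocks that avoids the loss $\frac{p}{9n}$, and so makes the other three permutations unnecessary. Our Lemma~\ref{lem:dfs} is an elementary property of depth-first search~\cite{Tarjan}, applied to the reverse of the \emph{spoiling graph} of~\cite{EFF}.

The closest later work is the thesis of Rakhmatullin~\cite{Rak}, based on joint research with Pashkovich. It sets out to improve the lower bound of~\cite{EFF}, and presents a linear-time algorithm for constructing $\pi$. We had access to only part of its abstract, and not to its guarantee or its proof. We therefore claim no priority for the constant $\frac59$ or for the linear running time, and we have been able to compare our proof only with that of~\cite{EFF}.

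The only outside result that we use is that a maximum matching in a bipartite graph can be found in polynomial time~\cite{HK}.

\section{Proof of Main Result}
\label{sec:main}

Fix a perfect matching $M$ of $G$. We first number its edges.

\begin{lemma}
\label{lem:dfs}
The edges of $M$ can be numbered $(u_1,v_1),\ldots,(u_n,v_n)$ so that the following holds for every $i$: if $u_i\in N(v_j)$ for some $j<i$, then $u_{i-1}\in N(v_i)$.
\end{lemma}

\begin{proof}
We run a depth-first search, using a stack of edges of $M$. Call an edge of $M$ \emph{new} if it has never been pushed. Repeat the following step until all edges of $M$ are numbered. If the stack is empty, push any new edge. Otherwise, let $(u,v)$ be the top edge. If there is a new edge $(u',v')$ with $u'\in N(v)$, push it. If there is none, pop $(u,v)$ and give it the next number.

Suppose that $u_i\in N(v_j)$ and $j<i$. When edge $j$ was popped, edge $i$ was not new. Hence edge $j$ was popped between the push and the pop of edge $i$. The step just before the pop of edge $i$ left it on top and was not its push, so that step popped the edge directly above it. This edge received the number $i-1$. It was pushed when edge $i$ was on top, so $u_{i-1}\in N(v_i)$.
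\end{proof}

We now pair up indices greedily. Each of $j=1,\ldots,n$ takes a turn, in this order:
\begin{quote}
If there is an unpaired index $i<j$ with $u_i\in N(v_j)$, choose one, pair it with $j$, and put $i$ in the set $A$ and $j$ in the set $B$.
\end{quote}
No index is paired before its own turn, so the pairs are disjoint and $|A|=|B|$. Let $C$ be the set of indices that are never paired. The permutation $\pi$ lists the vertices $v_i$ in three blocks,
$$\text{first } i\in A,\qquad \text{then } i\in C,\qquad \text{then } i\in B,$$
with indices increasing within each block.

Fix any $\sigma$, and let $X$ be the set of indices $i$ for which $v_i$ is unmatched in $M_G[\sigma,\pi]$. An unmatched vertex was available when each of its neighbors arrived. Hence:
\begin{equation}
\label{eq:greedy}
\text{if $i\in X$, each $u\in N(v_i)$ is matched to a vertex preceding $v_i$ in $\pi$.}
\end{equation}

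\begin{lemma}
\label{lem:second}
If $i\in X\setminus B$, then $i-1\in B$ and $u_{i-1}\in N(v_i)$.
\end{lemma}

\begin{proof}
By \eqref{eq:greedy}, $u_i$ has a neighbor $v_j$ that precedes $v_i$ in $\pi$. Suppose that $j>i$. Then $j$ lies in an earlier block than $i$, so $j\in A$ and $i\in C$. But then $i$ was a possible choice on the turn of $j$, and $j$ would have been put in $B$.

Hence $j<i$, and Lemma~\ref{lem:dfs} gives $u_{i-1}\in N(v_i)$. Since $i\notin B$, the index $i-1$ was paired before the turn of $i$. This can only have happened on its own turn, so $i-1\in B$.
\end{proof}

\begin{thm}
\label{thm:main}
For every $\sigma$, the permutation $\pi$ satisfies $|M_G[\sigma,\pi]|\ge\frac59 n$. It can be computed from $G$ and $M$ in time $O(|E|)$, and hence from $G$ in polynomial time. In particular, $\rho\ge\frac59>\frac12+\frac1{86}$.
\end{thm}

\begin{proof}
Let $a=|X\cap A|$, $b=|X\cap B|$ and $c=|X\cap C|$. By \eqref{eq:greedy}, the unmatched vertices of a prefix of $\pi$ together have at most as many neighbors as the prefix has matched vertices. We apply this at the end of each block.

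By Lemma~\ref{lem:second}, for each $i\in X\setminus B$ the vertex $v_i$ has the neighbor $u_i$, whose index is outside $B$, and the neighbor $u_{i-1}$, whose index is in $B$. As $i$ ranges over $X\setminus B$, these neighbors are therefore all distinct. The prefixes given by $A$ and by $A\cup C$ yield
\begin{align}
2a&\le |A|-a, \label{eq:one}\\
2(a+c)&\le |A|+|C|-(a+c). \label{eq:two}
\end{align}
For each $j\in X\cap B$ the vertex $v_j$ has the neighbors $u_j$ and $u_i$, where $i\in A$ is paired with $j$. For each $j\in X\cap C$ it has the neighbor $u_j$. These neighbors are again all distinct, so the whole of $\pi$ yields
\begin{equation}
2b+c\le n-(a+b+c). \label{eq:three}
\end{equation}
Add \eqref{eq:one}, \eqref{eq:two} and three times \eqref{eq:three}. Since $2|A|+|C|=n$, the result is
$$9(a+b+c)\le 4n.$$
Thus at most $\frac49n$ vertices of $V$ are unmatched.

The search and the pairing each need only one pass over every list $N(v)$, so they take time $O(|E|)$. The matching $M$ can be found in polynomial time~\cite{HK}.
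\end{proof}

\appendix
\section*{APPENDIX}

\section{Additional Results}
\label{sec:additional}

The following example is not needed for Theorem~\ref{thm:main}. It shows that our analysis of the algorithm is tight up to one vertex.

\begin{proposition}
For every $k\ge1$ there are a graph $G$ with $n=18k$, a permutation $\pi$ that the algorithm of Section~\ref{sec:main} may output, and an order $\sigma$ such that $|M_G[\sigma,\pi]|=\frac59n+1$.
\end{proposition}

\begin{proof}
Join $u_i$ to $v_j$ whenever $j\le i+1$, and let $M$ consist of the edges $(u_i,v_i)$. The search may push these edges in the order $n,n-1,\ldots,1$, in which case it reproduces the given numbering. The pairs are then $(1,2),(3,4),\ldots$, and
$$\pi=(v_1,v_3,\ldots,v_{n-1},v_2,v_4,\ldots,v_n).$$

Let $\sigma=(u_n,\ldots,u_1)$. For $t=1,\ldots,6k+1$, the vertex $u_{n+1-t}$ takes $v_{2t-1}$, since $2t-1\le n+2-t$. The remaining vertices of $V$ with odd index have index at least $12k+3$, so they are not adjacent to any later arrival. Next, for $r=1,\ldots,4k$, the vertex $u_{12k-r}$ takes $v_{2r}$, since $2r\le 12k-r+1$. The neighbors of $u_1,\ldots,u_{8k-1}$ lie among $v_1,\ldots,v_{8k}$, all of which are now matched. The matching therefore has size $10k+1$.
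\end{proof}

\end{document}
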